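\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bemph}[1]{\textbf{\emph{#1}}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\PD}{\mathbf{PD}}
\newcommand{\ED}{\mathbf{ED}}
\newcommand{\ElD}{\mathbf{ElD}}
\newcommand{\EED}{\mathbf{EED}}
\newcommand{\Xct}{\mathbf{Xct}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\InfSL}{\mathbf{InfSL}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\fE}{\mathrm{E}}
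\newcommand{\fU}{\mathrm{U}}
\newcommand{\Alg}{\text{-}\mathbf{Alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\pow}{\mathcal{P}}

\title{The Existential Completion via Power Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Trotta's theorem that existential doctrines are the algebras of a lax-idempotent 2-monad on primary doctrines. The free existential doctrine is defined inside a doctrine of power sets, from which it inherits all the axioms, and one lemma on prenex forms yields both its existence and its universal property. The same lemma shows that the completion preserves equality, so that the exact completion extends to elementary doctrines.
\end{abstract}

\section{Introduction}

Several constructions of categorical logic can be understood as free completions of Lawvere's doctrines. Quotients and exact completions are treated in this way in \citep{EQC,UEC}. The completion which adds existential quantifiers was determined in \citep{Trotta}; related constructions for fibrations appear in \citep{Hofstra,Frey}, and the completion has since been characterized in terms of choice principles in \citep{MT}.

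In this paper we give a new proof of the main theorem of \citep{Trotta}, which consists of three statements.
\begin{enumerate}
\item The forgetful 2-functor from existential to primary doctrines has a left 2-adjoint $P\mapsto P^e$, with explicitly described fibres (Proposition~\ref{prop:completion} and Corollary~\ref{cor:adjunction}).
\item The algebras of the induced 2-monad $\mT_e$ form a 2-category isomorphic to that of existential doctrines, and $\mT_e$ is lax-idempotent (Theorems~\ref{thm:monadic} and~\ref{thm:lax}).
\item If $P$ is elementary then so is $P^e$, and hence every elementary doctrine has an exact completion (Proposition~\ref{prop:elementary} and Theorem~\ref{thm:exact}).
\end{enumerate}

The original proof defines $P^e$ on equivalence classes of pairs. It checks that the operations are well defined and satisfy each axiom, and then builds the left adjoint, its unit and its counit by hand. The proof for distributive lattices in \citep{WrigleyH} is modelled on it. A second route, from Wrigley's thesis, obtains $P^e$ as a subdoctrine of the topos-theoretic geometric completion of \citep{WrigleyG}; see the account in \citep[Introduction and Section~2]{WrigleyH}.

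Our proof rests on one observation. Wherever $P$ is interpreted in an existential doctrine, the formulas $\exists y\,\alpha(x,y)$ obey the usual prenex rules, and these rules do not depend on the interpretation. We use this twice. Applied to one interpretation in power sets, it shows that these formulas form a subdoctrine $P^e$. So no quotient is taken, no axiom has to be checked, and no sites or sheaves are needed. Applied to an arbitrary interpretation, it shows that the evident map out of $P^e$ preserves all the structure. One further inequality then gives both the two-dimensional universal property and lax-idempotency.

Some of the ingredients are known. The subsets we use are the principal sieves of Wrigley's description, which is the closest earlier work; here they serve as the definition, and the ambient doctrine needs no universal property. Testing an inclusion on one generic element is the canonical database argument of \citep{CM}. Obtaining lax-idempotency from a Kan extension property is the point of view of \citep{MW}. The argument for Proposition~\ref{prop:algebras} is essentially Trotta's. No result of these papers is assumed. Apart from the formal facts in Section~\ref{sec:monads}, we quote only the exact completion of \citep{UEC}, which enters in Theorem~\ref{thm:exact} alone, as it does in \citep{Trotta}.

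Sections~\ref{sec:monads} and~\ref{sec:doctrines} fix the definitions. In Section~\ref{sec:completion} we construct $P^e$ and prove its universal property. Section~\ref{sec:Te} deals with the 2-monad, and Section~\ref{sec:exact} with equality and the exact completion.

\section{A short recap of 2-monads}\label{sec:monads}

Our terminology follows \citep{KL}. Composition of 1-cells and whiskering are written by juxtaposition, and vertical composition by a dot.

Let $(\mT,\mu,\eta)$ be a 2-monad. An \bemph{algebra} is an object $A$ with a 1-cell $a\colon \mT A\to A$ such that $a\eta_A=\id_A$ and $a\mu_A=a\,\mT a$. A \bemph{lax morphism} $(A,a)\to(B,a')$ is a 1-cell $f\colon A\to B$ with a 2-cell $\bar f\colon a'\,\mT f\Rightarrow fa$ such that
\begin{equation}\label{eq:lax}
\bar f\eta_A=\id_f,\qquad\qquad \bar f\mu_A=(\bar f\,\mT a)\cdot(a'\,\mT\bar f).
\end{equation}
A \bemph{transformation} $(f,\bar f)\Rightarrow(g,\bar g)$ is a 2-cell $\theta\colon f\Rightarrow g$ such that
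\begin{equation}\label{eq:transf}
\bar g\cdot(a'\,\mT\theta)=(\theta a)\cdot\bar f .
\end{equation}
Algebras, lax morphisms with $\bar f$ invertible, and transformations form the 2-category $\mT\Alg$. For our 2-monad an invertible $\bar f$ will always be an identity, so it makes no difference if one uses strict morphisms instead.

The 2-monad is \bemph{lax-idempotent} if every 1-cell $f$ between the underlying objects of two algebras admits exactly one $\bar f$ satisfying \eqref{eq:lax}. Such a 2-monad is property-like \citep[Proposition~6.1]{KL}.

We use the usual description of adjoints by universal arrows \citep[Chapter~1]{Kelly}. Let $\fU\colon\mathcal L\to\mathcal K$ be a 2-functor. Suppose that each object $A$ of $\mathcal K$ has a 1-cell $\eta_A\colon A\to\fU\fE A$ which induces, for every $B$, an isomorphism of categories
\[\mathcal L(\fE A,B)\cong\mathcal K(A,\fU B),\]
with inverse $(-)^\sharp$. Then $\fE$ extends to a left 2-adjoint of $\fU$, with $\fE f=(\eta f)^\sharp$ and counit $\varepsilon_B=(\id_{\fU B})^\sharp$, and $\varepsilon_B\,\fE f=f^\sharp$ for $f\colon A\to \fU B$. Moreover $\fU\fE$ is a 2-monad, and each $(\fU B,\fU\varepsilon_B)$ is an algebra for it.

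\section{Primary and existential doctrines}\label{sec:doctrines}

The notions below go back to \citep{Lawvere}, and we take them in the form used in \citep{EQC,Trotta}. Base categories and fibres are small with respect to a fixed universe.

A \bemph{projection} is a leg of a binary product diagram. In a category with finite products, identities and composites of projections are projections. The pullback of a projection $Y\times A\to A$ along $u\colon A'\to A$ is the projection $Y\times A'\to A'$, the remaining side being $Y\times u$. Hence functors that preserve finite products preserve projections and their pullbacks.

\begin{definition}
A \bemph{primary doctrine} is a functor $P\colon\mC^{\op}\to\InfSL$, where $\mC$ has finite products and $\InfSL$ is the category of posets with finite meets and maps preserving them. We write $u^*$ for $P(u)$.

The doctrine is \bemph{existential} if $p^*$ has a left adjoint $\exists_p$ for every projection $p$, and these adjoints satisfy:
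\begin{itemize}
\item \bemph{Beck--Chevalley}: $u^*\exists_p=\exists_{p'}u'^*$ whenever $pu'=up'$ is a pullback square;
\item \bemph{Frobenius}: $\exists_p(\alpha\wedge p^*\beta)=\exists_p\alpha\wedge\beta$.
\end{itemize}
\end{definition}

\begin{definition}
The 2-category $\PD$ has primary doctrines as objects. Let $P$ and $R$ have bases $\mC$ and $\mD$. A 1-cell $(F,b)\colon P\to R$ consists of a functor $F\colon\mC\to\mD$ preserving finite products and a natural transformation $b\colon P\to RF^{\op}$. A 2-cell $(F,b)\Rightarrow(G,c)$ is a natural transformation $\theta\colon F\to G$ such that
\[b\alpha\leq\theta_A^*\,c\alpha\qquad\text{for all $A$ and all $\alpha\in P(A)$.}\]
The 2-category $\ED$ consists of the existential doctrines, the 1-cells such that $b\,\exists_p=\exists_{Fp}\,b$ for all projections $p$, and all 2-cells between these.
\end{definition}

Note that 2-cells compose as natural transformations do, and that parallel 2-cells are equal when their underlying natural transformations are.

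We call a 1-cell $(\id_{\mC},b)$ a \bemph{morphism over $\mC$} and denote it by $b$. Any 1-cell $(F,b)\colon P\to R$ can be read as a morphism $b\colon P\to RF^{\op}$ over $\mC$. If $R$ is existential then so is $RF^{\op}$, with quantifiers $\exists_{Fp}$, because $F$ preserves projections and their pullbacks.

\begin{example}\label{ex:powerset}
Let $\mC$ have finite products and let $W\colon\mC\to\Set$ preserve pullbacks. The power sets $\pow(WA)$ form an existential doctrine $\pow W$ on $\mC$, in which $u^*$ is inverse image along $Wu$ and $\exists_p$ is direct image along $Wp$. Indeed, direct image is left adjoint to inverse image, and it satisfies Frobenius for every function and Beck--Chevalley for every pullback of sets.
\end{example}

\section{Existential completion}\label{sec:completion}

Fix a primary doctrine $P$ on $\mC$. A \bemph{presentation} over $A$ is a pair $(p,\alpha)$, where $p\colon B\to A$ is a projection and $\alpha\in P(B)$. Given an existential doctrine $Q$ on $\mC$ and a morphism $b\colon P\to Q$ over $\mC$, we put
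\[[p,\alpha]_b:=\exists_p\,b\alpha\ \in Q(A).\]

\begin{lemma}[Prenex rules]\label{lem:prenex}
Let $(p,\alpha)$ and $(q,\beta)$ be presentations over $A$, let $u\colon A'\to A$ be any arrow, and choose pullbacks
\[
\xymatrix{B'\ar[r]^{u'}\ar[d]_{p'}&B\ar[d]^{p}\\ A'\ar[r]_{u}&A}
\qquad\qquad
\xymatrix{D\ar[r]^{n}\ar[d]_{m}&C\ar[d]^{q}\\ B\ar[r]_{p}&A.}
\]
For every $b\colon P\to Q$ as above:
\begin{enumerate}
\item[(a)] $b\gamma=[\id,\gamma]_b$ for every $\gamma\in P(A)$, and in particular $\top=[\id,\top]_b$;
\item[(b)] $\exists_r[p,\alpha]_b=[rp,\alpha]_b$ for every projection $r$ with domain $A$;
\item[(c)] $u^*[p,\alpha]_b=[p',u'^*\alpha]_b$;
\item[(d)] $[p,\alpha]_b\wedge[q,\beta]_b=[pm,\,m^*\alpha\wedge n^*\beta]_b$;
\item[(e)] $[p,\alpha]_b\leq[q,\beta]_b$ if some $w\colon B\to C$ satisfies $qw=p$ and $\alpha\leq w^*\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rules (a) and (b) hold because $\exists_{\id}=\id$ and left adjoints compose. Rule (c) is Beck--Chevalley together with the naturality of $b$. For (d), use Frobenius, then (c), then Frobenius again:
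\[
\exists_p b\alpha\wedge[q,\beta]_b
=\exists_p\bigl(b\alpha\wedge p^*[q,\beta]_b\bigr)
=\exists_p\bigl(b\alpha\wedge\exists_m b\,n^*\beta\bigr)
=\exists_p\exists_m\,b\,(m^*\alpha\wedge n^*\beta).
\]
For (e), transpose the inequality $b\alpha\leq w^*b\beta\leq w^*q^*[q,\beta]_b=p^*[q,\beta]_b$.
\end{proof}

The presentations on the right of (a)--(d) do not depend on $b$ or $Q$. We now exhibit one $b$ for which the converse of (e) holds as well.

Let $WA$ be the set of all pairs $(x,\varphi)$, where $x\colon X\to A$ is an arbitrary arrow of $\mC$ and $\varphi\in P(X)$. Arrows act by $Wu(x,\varphi)=(ux,\varphi)$. The functor $W$ is the disjoint union of the representables $\mC(X,-)$, one for each pair $(X,\varphi)$, so it preserves pullbacks. By Example~\ref{ex:powerset}, the doctrine $\pow W$ is existential. Define
\[\iota\colon P\to\pow W,\qquad \iota\alpha:=\{(x,\varphi)\mid\varphi\leq x^*\alpha\}.\]
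This is a morphism over $\mC$: it preserves finite meets because each $x^*$ does, and it is natural because $x^*u^*=(ux)^*$. We abbreviate $[p,\alpha]_\iota$ to $[p,\alpha]$, and set
\[P^e(A):=\{\,[p,\alpha]\mid(p,\alpha)\text{ is a presentation over }A\,\}\subseteq\pow(WA).\]

\begin{proposition}\label{prop:completion}
$P^e$ is an existential doctrine, and $\iota$ restricts to a 1-cell $\eta_P=(\id_{\mC},\iota)\colon P\to P^e$. Moreover $[p,\alpha]\subseteq[q,\beta]$ if and only if some $w$ satisfies $qw=p$ and $\alpha\leq w^*\beta$.
\end{proposition}

\begin{proof}
By (a)--(d), $P^e$ contains the image of $\iota$ and is closed in $\pow W$ under finite meets, reindexing and quantifiers. It therefore inherits the axioms of an existential doctrine.

Since $\exists_q$ is direct image,
\[[q,\beta]=\{(qw,\varphi)\mid\varphi\leq w^*\beta\}.\]
In particular $(p,\alpha)\in[p,\alpha]$. So $[p,\alpha]\subseteq[q,\beta]$ implies $(p,\alpha)\in[q,\beta]$, which is the stated condition. The converse is (e).
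\end{proof}

Thus $P^e(A)$ is the poset reflection of the preorder of presentations defined in \citep[Section~4]{Trotta}. By (a)--(d) the operations agree too, so $P^e$ is Trotta's \bemph{existential completion}.

\begin{theorem}\label{thm:universal}
Let $f\colon P\to R$ be a 1-cell of $\PD$, with $R$ existential.
\begin{enumerate}
\item[(i)] There is exactly one 1-cell $f^\sharp\colon P^e\to R$ of $\ED$ with $f^\sharp\eta_P=f$.
\item[(ii)] For every 1-cell $h\colon P^e\to R$ of $\PD$, a natural transformation between the base functors is a 2-cell $f^\sharp\Rightarrow h$ if and only if it is a 2-cell $f\Rightarrow h\eta_P$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $f=(F,b)$ and read $b$ as a morphism $P\to RF^{\op}$ over $\mC$. Since $[p,\alpha]=\exists_p\iota\alpha$, the only candidate is $f^\sharp=(F,b^\sharp)$ with
\[b^\sharp[p,\alpha]:=[p,\alpha]_b=\exists_{Fp}\,b\alpha.\]
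By Proposition~\ref{prop:completion} and (e), $[p,\alpha]\subseteq[q,\beta]$ implies $[p,\alpha]_b\leq[q,\beta]_b$. Hence $b^\sharp$ is well defined. Rules (a)--(d) hold for $\iota$ and for $b$ with the same presentations on the right. Hence $b^\sharp\iota=b$, and $b^\sharp$ commutes with $\top$, quantifiers, reindexing and binary meets.

(ii) Write $h=(G,c)$. A 2-cell $f^\sharp\Rightarrow h$ gives a 2-cell $f\Rightarrow h\eta_P$ by whiskering. Conversely, let $\theta$ be a 2-cell $f\Rightarrow h\eta_P$, and let $S=[p,\alpha]$ with $p\colon B\to A$. Since $\iota\alpha\subseteq p^*S$, the naturality of $c$ and $\theta$ gives
\[b\alpha\leq\theta_B^*\,c\,\iota\alpha\leq\theta_B^*\,c\,p^*S=\theta_B^*(Gp)^*cS=(Fp)^*\theta_A^*\,cS.\]
Transposing, we get $b^\sharp S=\exists_{Fp}\,b\alpha\leq\theta_A^*\,cS$.
\end{proof}

\begin{corollary}\label{cor:adjunction}
The forgetful 2-functor $\fU\colon\ED\to\PD$ has a left 2-adjoint $\fE$, with $\fE P=P^e$ and unit $\eta$.
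\end{corollary}

\begin{proof}
Composition with $\eta_P$ is a functor $\ED(P^e,R)\to\PD(P,R)$. It is bijective on objects by (i) and fully faithful by (ii).
\end{proof}

Explicitly, $\fE(F,b)$ sends $[p,\alpha]$ to $[Fp,b\alpha]$, and $\fE$ leaves the underlying natural transformation of a 2-cell unchanged. The counit $\varepsilon_R$ is the morphism $[p,\alpha]\mapsto\exists_p\alpha$ over the base of $R$.

\begin{remark}
The construction in \citep{Trotta} is given for any class $\Lambda$ of arrows which contains the identities, is closed under composition, and whose pullbacks along arbitrary arrows exist and lie in $\Lambda$. Lemma~\ref{lem:prenex} and Proposition~\ref{prop:completion} use no other property of projections, so they hold verbatim for $\Lambda$. The same is true of the rest of this section and of the next, once base functors are required to preserve the chosen arrows and their pullbacks.
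\end{remark}

\section{The 2-monad $\mT_e$}\label{sec:Te}

Let $\mT_e=\fU\fE$ be the induced 2-monad on $\PD$. Every existential doctrine $P$ gives an algebra $(P,\varepsilon_P)$. The next proposition shows that there are no others.

\begin{proposition}\label{prop:algebras}
If a 1-cell $a\colon P^e\to P$ of $\PD$ satisfies $a\eta_P=\id_P$, then $P$ is existential and $a=\varepsilon_P$.
\end{proposition}

\begin{proof}
The hypothesis says that $a$ is a morphism over $\mC$ with $a\iota=\id$. For a projection $p$, define the monotone map $\Sigma_p:=a\,\exists_p\,\iota$, so that $\Sigma_p\alpha=a[p,\alpha]$. Then $\Sigma_p\dashv p^*$, because
\[\alpha=a\iota\alpha\leq a\,p^*\exists_p\iota\alpha=p^*\Sigma_p\alpha,
\qquad
\Sigma_p\,p^*\beta=a\,\exists_p\,p^*\iota\beta\leq a\iota\beta=\beta.\]
Applying $a$ to rule (c) gives Beck--Chevalley. Applying $a$ to rule (d) with $q=\id$, which reads
\begin{equation}\label{eq:frob}
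[p,\alpha]\wedge\iota\beta=[p,\alpha\wedge p^*\beta],
\end{equation}
gives Frobenius. So $P$ is existential, and the equation $a[p,\alpha]=\Sigma_p\alpha$ says that $a=\varepsilon_P$.
\end{proof}

For algebras $P$, $R$ and a 1-cell $f\colon P\to R$ we have $\varepsilon_R\,\mT_ef=f^\sharp$. A lax structure on $f$ is therefore a 2-cell $f^\sharp\Rightarrow f\varepsilon_P$ satisfying \eqref{eq:lax}.

\begin{proposition}\label{prop:coherence}
A 2-cell $\bar f\colon f^\sharp\Rightarrow f\varepsilon_P$ satisfies \eqref{eq:lax} if and only if its underlying natural transformation is the identity. Every 2-cell of $\PD$ between lax morphisms satisfies \eqref{eq:transf}.
\end{proposition}

\begin{proof}
It suffices to compare underlying natural transformations. These are unchanged by $\mT_e$, and by whiskering with $\eta$, $\mu$ or $\varepsilon$, whose base functors are identities. So the first equation of \eqref{eq:lax} says that $\bar f$ is the identity on the base. Both sides of the second equation are then the identity on the base, and both sides of \eqref{eq:transf} are $\theta$.
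\end{proof}

\begin{theorem}\label{thm:monadic}
The assignment $P\mapsto(P,\varepsilon_P)$ is an isomorphism of 2-categories $\ED\cong\mT_e\Alg$ over $\PD$.
\end{theorem}

\begin{proof}
It is bijective on objects by Proposition~\ref{prop:algebras}. Let $f=(F,b)\colon P\to R$ be a 1-cell of $\PD$ between existential doctrines. By Proposition~\ref{prop:coherence}, a lax structure $\bar f$ is the identity on the base. If it is invertible, then it and its inverse give opposite inequalities in the fibres, so $f^\sharp=f\varepsilon_P$ and $\bar f$ is an identity. Hence $f$ underlies a 1-cell of $\mT_e\Alg$, necessarily unique, exactly when $f^\sharp=f\varepsilon_P$. Evaluated at $[p,\alpha]$, this equation is $\exists_{Fp}\,b\alpha=b\,\exists_p\alpha$, which says that $f$ lies in $\ED$. The 2-cells agree by Proposition~\ref{prop:coherence}.
\end{proof}

\begin{theorem}\label{thm:lax}
The 2-monad $\mT_e$ is lax-idempotent.
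\end{theorem}

\begin{proof}
By Proposition~\ref{prop:coherence}, we need only show that the identity of the base functor of $f$ is a 2-cell $f^\sharp\Rightarrow f\varepsilon_P$. It is a 2-cell $f\Rightarrow f=f\varepsilon_P\eta_P$, so Theorem~\ref{thm:universal}(ii) applies.
\end{proof}

\begin{remark}
Pseudo-algebras are existential too. Given $(F,a)\colon P^e\to P$ and an invertible 2-cell $\theta\colon(F,a)\eta_P\Rightarrow\id_P$, the maps $(\theta_A^{-1})^*a_A$ form a morphism over $\mC$ which is a retraction of $\iota$. Now apply Proposition~\ref{prop:algebras}.
\end{remark}

\section{Exact completion for elementary doctrines}\label{sec:exact}

For objects $X$ and $A$, put $Z=X\times A\times A$ and consider the arrows
\begin{gather*}
e=\langle\pr_1,\pr_2,\pr_2\rangle\colon X\times A\to Z,\qquad r=\langle\pr_1,\pr_2\rangle\colon Z\to X\times A,\\
s=er\colon Z\to Z,\qquad t=\langle\pr_2,\pr_3\rangle\colon Z\to A\times A.
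\end{gather*}

\begin{definition}
A primary doctrine $P$ is \bemph{elementary} if each $A$ has an element $\delta_A\in P(A\times A)$ such that, for every $X$, the map $\alpha\mapsto r^*\alpha\wedge t^*\delta_A$ is left adjoint to $e^*$.

The 2-category $\ElD$ consists of the elementary doctrines, the 1-cells with $b\,\delta_A=\langle F\pr_1,F\pr_2\rangle^*\delta_{FA}$ for all $A$, and all 2-cells between these. We write $\EED$ for the intersection of $\ElD$ and $\ED$.
\end{definition}

The case $X=1$ is the usual clause for the diagonal $\Delta_A$, and it determines $\delta_A$. Since $re=\id$ and $te=\Delta_A\pr_2$, the units and counits of these adjunctions amount to the familiar laws of reflexivity and substitution:
\begin{equation}\label{eq:equality}
\Delta_A^*\delta_A=\top,\qquad\qquad s^*\beta\wedge t^*\delta_A\leq\beta\quad\text{for all $X$ and all $\beta\in P(Z)$.}
\end{equation}

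\begin{proposition}\label{prop:elementary}
If $P$ is elementary then so is $P^e$, with equality $\iota\delta_A$. For every $R$ in $\EED$, composition with $\eta_P$ is an isomorphism $\EED(P^e,R)\cong\ElD(P,R)$.
\end{proposition}

\begin{proof}
Reflexivity is preserved by $\iota$. For substitution, take an element $[p,\beta]$ of $P^e(Z)$, with $p\colon Y\times Z\to Z$. By rule (c) and \eqref{eq:frob},
\[s^*[p,\beta]\wedge t^*\iota\delta_A=[\,p,\ (Y\times s)^*\beta\wedge(tp)^*\delta_A\,]\subseteq[p,\beta].\]
The inclusion follows from the substitution law \eqref{eq:equality} in $P$, with $Y\times X$ in place of $X$.

Finally $b^\sharp\iota\delta_A=b\,\delta_A$, so $f^\sharp$ preserves equality if and only if $f$ does. Hence the isomorphism $\ED(P^e,R)\cong\PD(P,R)$ restricts as stated.
\end{proof}

Let $\Xct$ be the 2-category of exact categories, exact functors and natural transformations. It is proved in \citep{UEC} that the 2-functor $\Sub\colon\Xct\to\EED$, which takes an exact category to its doctrine of subobjects, has a left biadjoint $Q\mapsto\mathcal T_Q$. The objects of $\mathcal T_Q$ are the partial equivalence relations of $Q$, and its arrows are the functional relations between them.

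\begin{theorem}\label{thm:exact}
The 2-functor $\Sub\colon\Xct\to\ElD$ has a left biadjoint, given by $P\mapsto\mathcal T_{P^e}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:elementary}, $P\mapsto P^e$ is left 2-adjoint to the inclusion $\EED\to\ElD$. Compose this 2-adjunction with the biadjunction just recalled.
\end{proof}

\end{document}
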